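# Ensemble mean $p_t$ vs multiplicity in p-Pb collisions from an exactly solved two-component model

Claude

*Autonomous unpublished manuscript*

## Abstract

Ensemble-mean transverse momentum $\langle p_t\rangle$ in 5 TeV p-Pb collisions follows the p-p trend at low multiplicity and then rises more slowly. Superposition models with Glauber geometry have fallen well below the data. The two-component (soft + hard) model (TCM) describes the data only with a fitted transition, which has been taken as evidence against Glauber geometry. In the present study we formulate a TCM event by event and solve it exactly at fixed observed multiplicity. The solution gives $\langle p_t\rangle$ for any collision geometry in terms of the measured p-p trend, with no model for the hard process. For p-A collisions the geometry can be eliminated in favor of the multiplicity distribution. For a linear p-p trend and participant scaling of multiplicity we prove that the p-A trend crosses it exactly once, provided enough participants are available. With standard Glauber geometry and no parameter fitted to p-Pb $\langle p_t\rangle$ data, the solution matches the published representation of those data to 1.6% at the seven multiplicities evaluated up to $n_{ch}=40$, a range containing 99% of events. It is 4% high at $n_{ch}=60$. The transition appears where it is observed, at about twelve participants.

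## I. Introduction

The variation of $\langle p_t\rangle$ with charged multiplicity $n_{ch}$ is a basic test of hadron production models. Trainor [1] showed that a TCM describes LHC data [2] for p-p and Pb-Pb collisions. The p-Pb data were not derived in that study. They were seen to move from a p-p trend to an A-A trend near $n_{ch}/\Delta\eta=30$, and it was conjectured that a second nucleon-nucleon (N-N) collision becomes probable at that point.

Later work represented the transition by a fitted function [3,4]. The fit implies fewer than eight participants in any p-Pb event class, far below Glauber estimates. That result motivated the proposal that a nucleon can interact with only one partner at a time ("exclusivity") [5]. Geometry inferred from $\langle p_t\rangle$ has since been extended to Pb-Pb collisions [6] and remains the basis of TCM analyses in 2026 [7].

Those analyses assign the same mean multiplicity to every N-N collision in an event class. At the LHC the N-N multiplicity fluctuates by about 100%, and hard production depends nonlinearly on it. Here we retain the fluctuations and obtain the p-Pb trend, including its transition, from p-p input.

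Section II reviews the data and existing descriptions. Section III states the model and Sec. IV solves it. Sections V, VI and VII treat p-p, Pb-Pb and p-Pb data. Sections VIII and IX give discussion and summary. We write $\bar p$ for $\langle p_t\rangle$. All new numerical results are hand evaluations of the formulas given, and no simulation was run.

## II. LHC $\langle p_t\rangle$ measurements

Reference [2] reports $\bar p$ for $0.15<p_t<10$ GeV/c within $\Delta\eta=0.6$. The p-Pb systematic uncertainty is 1.8–2.2%, and $n_{ch}>40$ is the upper 1% of the p-Pb cross section. Reference [8] gives precise multiplicity-integrated (inclusive) values within $\Delta\eta=1.6$.

### A. Conventional interpretations

A Monte Carlo superposition of independent N-N collisions underpredicts the p-Pb data [2]. So does the wounded-nucleon calculation of Bzdak and Skokov [9], by about 0.1 GeV/c for pions at high multiplicity. Both failures have been read as signs of collective or coherent effects. EPOS, which includes parametrized flow, reproduces the magnitude of the data [2].

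### B. TCM interpretations

The TCM of Refs. [3,4], which we call the mean-value TCM, is

$$
\bar p=\frac{\bar p_{ts}+X\,\bar p_{th}}{\xi+X},\qquad
X=\frac{2N_{bin}}{N_{part}}\,\alpha\,\bar\rho_{sNN},\qquad
\frac{n_{ch}}{\Delta\eta}=\bar\rho_s(1+X).
\tag{1}
$$

Here $\bar\rho_s$ is the soft charge density, $\bar\rho_{sNN}=2\bar\rho_s/N_{part}$, and $\xi$ is the soft-component acceptance. At 5 TeV $\alpha=0.0113$, $\bar p_{ts}=0.40$ GeV/c and $\bar p_{th}=1.3$ GeV/c. The p-p trend has $N_{part}=2$. The p-Pb data are described within their uncertainties by $\xi=0.73$, $N_{bin}=N_{part}-1$ and

$$
\bar\rho_{sNN}=\left\{\bar\rho_s^{-5}+[15+0.1(\bar\rho_s-15)]^{-5}\right\}^{-1/5},
\tag{2}
$$

whose constants were chosen to match those data [4]. We use Eqs. (1) and (2) as the representation of the p-Pb measurements. We have not compared with individual data points.

## III. Hadron and $p_t$ production in N-N collisions

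Let $g(z)=\sum_n P_{pp}(n)z^n$ be the multiplicity generating function for inelastic p-p collisions. We assume it is infinitely divisible, as is a negative binomial distribution (NBD). The model has three elements.

**(a) Geometry.** An event has $M=N_{part}$ participants and $K=N_{bin}$ binary collisions, each joining two participants. The distribution of geometries is arbitrary.

**(b) Multiplicity.** Participant $i$ emits $n_i$ hadrons with generating function $g^{\sigma}$. Collision $ij$ emits $n_{ij}$ hadrons with generating function $g^{x}$, where $0\le x\le1$ and $\sigma=(1-x)/2$. Given the geometry these numbers are independent. Their sum $N=n_{ch}$ therefore has generating function $g^L$, with

$$
L=\sigma M+xK\ge1 .
\tag{3}
$$

This is the usual participant-plus-binary multiplicity model [10,11]. The case $x=0$ is wounded-nucleon scaling, and $x=1$ is a sum of independent p-p collisions.

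**(c) Transverse momentum.** The total $p_t$ in the acceptance is

$$
P_t=p_sN+\sum_{\text{collisions}}h_{ij},
\tag{4}
$$

where $p_s$ is the universal soft mean and $h_{ij}$ is the excess from collision $ij$. Given the geometry and all multiplicities, the mean of $h_{ij}$ is a function $h(n_i,n_j,n_{ij})$. It is symmetric in the two participants, integrable, zero when all three arguments vanish, and the same in every collision system. It is otherwise arbitrary.

Equation (4) is the TCM statement that production beyond the soft component scales with binary collisions. The strong dependence of hard production on soft multiplicity in p-p collisions [1] is carried by $h$. In p-A collisions all $h_{ij}$ share the projectile's $n_i$, so the collisions are not independent.

## IV. Two-component model for $\langle p_t\rangle$

### A. $\langle p_t\rangle$ TCM for A-B collisions

Define the measured p-p excess $e(n)=\bar p_{pp}(n)-p_s$ and the generating functions

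$$
d(z)=\sum_n P_{pp}(n)\,n\,e(n)\,z^n,\qquad
D(z)=\sum_N P(N)\,N\,[\bar p(N)-p_s]\,z^N ,
\tag{5}
$$

where $P(N)$ and $\bar p(N)$ refer to the A-B system. By Eq. (4), $D(z)=E[z^N\sum h_{ij}]$, and $d(z)$ is the same expectation for p-p collisions.

Fix the geometry and one collision $ij$. Write $N=n+N'$ with $n=n_i+n_j+n_{ij}$. The triple $(n_i,n_j,n_{ij})$ is distributed exactly as in a p-p collision. The remainder $N'$ is independent of the triple and has generating function $g^{L-1}$. Hence $E[z^Nh_{ij}]=d(z)\,g(z)^{L-1}$. Summing over the $K$ collisions and averaging over geometry gives

$$
D(z)=d(z)\,E\!\left[K\,g(z)^{L-1}\right].
\tag{6}
$$

The unknown function $h$ has dropped out. Collisions that share a nucleon need no special treatment, because only the mean of a sum is required.

At $z=1$ we recover the familiar inclusive scaling

$$
\bar N\,(\bar p-p_s)=\bar K\,\bar n\,(\bar p_{pp}-p_s),
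\tag{7}
$$

where $\bar n$ is the p-p mean multiplicity and $\bar N=\bar L\bar n$. Equation (7) does not need the independence assumed in (b). It holds whenever the average N-N collision contributes the p-p excess.

### B. Closed form for negative binomial multiplicities

Take $g(z)=[1+\theta(1-z)]^{-k}$ and $q=\theta/(1+\theta)$. Let $(a)_r$ and $a^{\underline r}$ denote rising and falling factorials. The NBD with shape $a$ is $P_a(n)=(a)_n\,q^n(1-q)^a/n!$. It satisfies

$$
P_a*P_b=P_{a+b},\qquad
n^{\underline r}\,P_a(n)=(a)_r\,\theta^r\,P_{a+r}(n-r).
\tag{8}
$$

At fixed geometry the coefficient of $z^N$ in Eq. (6) is

$$
N P_{kL}(N)\,[\bar p(N)-p_s]=K\sum_{n=1}^{N} nP_k(n)\,e(n)\,P_{k(L-1)}(N-n).
$$

Applying Eq. (8) with $r=1$ on both sides gives

$$
\bar p(N)-p_s=\frac KL\sum_{n=1}^{N}W(n)\,e(n),\qquad
W(n)=\frac{P_{k+1}(n-1)\,P_{k(L-1)}(N-n)}{P_{kL+1}(N-1)} .
\tag{9}
$$

The weights $W$ form a beta-binomial distribution. Applying Eq. (8) to the numerator, summing the convolution and applying Eq. (8) again gives

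$$
\sum_n W(n)\,(n-1)^{\underline r}=(N-1)^{\underline r}\,\frac{(k+1)_r}{(kL+1)_r}.
\tag{10}
$$

Any p-p trend has a Newton expansion $e(n)=\sum_r c_r\,(n-1)^{\underline r}$, which terminates at each $n$. Inserting it in Eq. (9) and averaging over geometry at fixed $N$ gives the main result

$$
\boxed{\;\bar p(N)=p_s+\sum_{r=0}^{N-1}c_r\,(N-1)^{\underline r}\,F_r(N)\;}
\tag{11}
$$

with

$$
F_r(N)=\langle f_r\rangle_N,\qquad f_r=\frac KL\,\frac{(k+1)_r}{(kL+1)_r}.
\tag{12}
$$

By Bayes' theorem the average $\langle\cdot\rangle_N$ weights each geometry by its probability times $(kL)_N(1+\theta)^{-kL}$. For p-p collisions every $F_r=1$. The A-B trend is thus the p-p trend with each Newton coefficient multiplied by a known factor.

### C. p-A collisions without a geometry model

For p-A collisions $M=K+1$, so $K=(L-\sigma)/(1-\sigma)$. Let $G(z)=E[g^L]$ be the p-A multiplicity generating function. Then $E[Lg^{L-1}]=G'/g'$ and $E[g^{L-1}]=G/g$, and Eq. (6) becomes

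$$
D(z)=\frac{d(z)}{1-\sigma}\left[\frac{G'(z)}{g'(z)}-\sigma\,\frac{G(z)}{g(z)}\right].
\tag{13}
$$

No geometry distribution appears, and no NBD form has been assumed. Given $p_s$ and $x$, the p-A $\bar p$ trend is fixed by p-p data and the p-A multiplicity distribution.

For $k=1$ the relation is especially simple. Then $g=(1-q)/(1-qz)$, so dividing $d$ by $g$ or $g'$ takes a first or second backward difference $\nabla$ of $u(n)=n\,e(n)$, with $u=0$ for $n\le0$:

$$
\begin{aligned}
(1-\sigma)\,N P(N)\,[\bar p(N)-p_s]=\sum_{n=1}^{N}q^{n-1}\Big\{&\nabla^2u(n)\,(N-n+1)\,P(N-n+1)\\
&-\sigma q\,\nabla u(n)\,P(N-n)\Big\}.
\end{aligned}
\tag{14}
$$

### D. The transition from the p-p trend

Set $x=0$, so that $L=M/2$ and $f_0=2(M-1)/M$ is the usual path length $\nu$. Direct algebra gives

$$
f_0-1=\frac{M-2}{M},\qquad
f_1-1=-\frac{M-2}{M}\,\gamma(M),\qquad
\gamma(M)=1-\frac{2k+4}{kM+2}.
\tag{15}
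$$

The function $\gamma$ increases with $M$ and changes sign at $M_*=2+2/k$. For $k=1$ the slope factor $f_1$ is 1, 1.07, 1 and 0.91 for $M=2$, 3, 4 and 5. The first few additional collisions leave the p-p slope almost unchanged. Two exact statements follow.

*For any nonnegative concave $e(n)$, geometries with $M\le M_*$ lie on or above the p-p trend.* For $N\ge2$ concavity and $e(1)\ge0$ give $e(n)\ge e(N)(n-1)/(N-1)$ on $1\le n\le N$. Equations (9) and (10) then give $\bar p(N)-p_s\ge f_1e(N)\ge e(N)$. For $N=1$ the statement follows from $f_0\ge1$. A second N-N collision therefore cannot produce the downward departure.

*Let $e(n)=c_0+c_1(n-1)$ with $c_0,c_1>0$. For any geometry distribution whose largest participant number $M_{max}$ exceeds $M_*$, the p-A trend starts above the p-p trend and crosses it exactly once.* To show this, combine Eqs. (11) and (15):

$$
\bar p(N)-\bar p_{pp}(N)=\Big\langle\frac{M-2}{M}\Big\rangle_N\,\big[c_0-c_1(N-1)\,\bar\gamma(N)\big].
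\tag{16}
$$

Here $\bar\gamma(N)$ is the mean of $\gamma(M)$ with weights proportional to

$$
P(M)\,\frac{M-2}{M}\,(kM/2)_N\,(1+\theta)^{-kM/2}.
$$

Raising $N$ by one multiplies the weights by $kM/2+N$. With covariance and mean taken in those weights,

$$
\bar\gamma(N+1)-\bar\gamma(N)=\frac{\mathrm{Cov}(\gamma,\,kM/2)}{E[kM/2+N]}\ge0,
$$

since both arguments of the covariance increase with $M$.

Because $(a)_N/(b)_N\to\infty$ for $a>b$, the weights concentrate on $M_{max}$ at large $N$, and $\bar\gamma\to\gamma(M_{max})>0$. The bracket in Eq. (16) equals $c_0$ at $N=1$ and is at least $c_0$ while $\bar\gamma\le0$. Once $\bar\gamma>0$ it decreases strictly and without bound. It therefore changes sign exactly once. The asymptotic p-A slope is $c_1f_1(M_{max})<c_1$.

## V. LHC p-p data

We fix the inputs at 5 TeV and $\Delta\eta=0.6$ as follows.

**Multiplicity.** We take $k=1$. A single-NBD description of 7 TeV non-single-diffractive data gives $k=1.1$ [4]. The inelastic density is about 4.2 [12], so $\theta=2.5$. The p-Pb density per participant pair is about 4.3 [13], nearly the same, so we take $x=0$.

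**Soft mean.** The TCM soft component has mean $0.40\pm0.02$ GeV/c and acceptance 0.83 above 0.15 GeV/c [3,6]. Following Ref. [3] we use their ratio, $p_s=0.48\pm0.03$ GeV/c. The uncertainty includes the small amount of $p_t$ lost below the cut.

**The p-p trend.** We use Eq. (1) with $N_{part}=2$ as an interpolation of the p-p data. Reference [3] finds an effective $\xi=0.76$–$0.80$ for those data. We take 0.76, which reproduces the measured inclusive p-p mean. For $n\le40$ the trend is represented within 0.004 GeV/c by a cubic with

$$
c_0=0.065,\quad c_1=0.016,\quad c_2=-3.9\times10^{-4},\quad c_3=4.5\times10^{-6}\ \ \text{GeV}/c .
\tag{17}
$$

The inclusive mean is then $p_s+\sum_r c_r(r+1)!\,\theta^r=0.612$ GeV/c, compared with the measured $0.6122\pm0.0027$ GeV/c [8]. Multiplicities $n>40$ have negligible weight in Eq. (9) for the cases below.

In Ref. [2] $n_{ch}$ is extrapolated to zero $p_t$ while $\bar p$ is not. We treat the accepted fraction as constant, so that it cancels.

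## VI. LHC Pb-Pb data

Equation (7) tests whether superposition can apply to Pb-Pb collisions. At 5.02 TeV, $\bar N=682$ and $\bar p=0.7241$ GeV/c within $\Delta\eta=1.6$ [8], and $\bar K\approx380$ [14]. We estimate $\bar n\approx6.5$ from the p-Pb multiplicity per participant pair in the same acceptance.

The left side of Eq. (7) is then about 166 GeV/c and the right side about 330 GeV/c. Pb-Pb collisions retain only half of the superposition excess. Assumption (c) fails for that system, and a nuclear modification is required, as was also concluded in Ref. [1]. We do not attempt a Pb-Pb description.

## VII. LHC p-Pb data

### A. Inclusive means

For $x=0$ Eq. (7) reads $\bar p-p_s=[2\bar K/(\bar K+1)](\bar p_{pp}-p_s)$. Table I compares it with data. The Glauber values of $\bar K$ are from Refs. [11,13].

**Table I.** Inclusive means in GeV/c. Measurements are from Ref. [8], and the second row uses 8 TeV p-p data. The last column is the soft mean that would give exact agreement.

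| $\sqrt{s_{NN}}$ | $\bar K$ | p-p data | Eq. (7) | p-Pb data | implied $p_s$ |
|---|---|---|---|---|---|
| 5.02 TeV | 6.9 | 0.6122(27) | 0.711(23) | 0.7119(13) | 0.479(7) |
| 8.16 TeV | 7.1 | 0.631(5) | 0.745(24) | 0.7415(14) | 0.484(12) |

Both energies return the soft mean obtained independently from p-p spectra.

### B. Multiplicity dependence

We use the parametrization of the standard Glauber distribution given in Ref. [4], evaluated at bin centers $t=M+1/2$:

$$
P(M)=0.05\,e^{-[(t-11.4)/6.4]^2}+\frac{0.84}{t^{1.75}\,[1+(t/9.3)^{10}]},\qquad M\ge2 .
\tag{18}
$$

It sums to 1.00 and has mean 7.8. With the inputs of Sec. V, the $F_r$ are averages of

$$
f_r=\frac{2(M-1)}{M}\,\frac{(r+1)!}{(M/2+1)_r}
$$

with weights $P(M)\,(2/7)^{M/2}\,(M/2)_N$. Table II lists them.

**Table II.** Mean participant number and the factors of Eq. (12).

| $N$ | $\langle M\rangle_N$ | $F_0$ | $F_1$ | $F_2$ | $F_3$ |
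|---|---|---|---|---|---|
| 1 | 3.2 | 1.246 | – | – | – |
| 5 | 5.7 | 1.512 | 0.861 | 0.623 | 0.507 |
| 10 | 8.8 | 1.698 | 0.699 | 0.398 | 0.273 |
| 15 | 11.1 | 1.782 | 0.593 | 0.279 | 0.163 |
| 20 | 12.8 | 1.821 | 0.528 | 0.216 | 0.111 |
| 30 | 15.1 | 1.857 | 0.456 | 0.158 | 0.068 |
| 40 | 16.7 | 1.873 | 0.416 | 0.130 | 0.051 |
| 60 | 19.1 | 1.891 | 0.370 | 0.102 | 0.035 |

For example, Eq. (11) at $N=20$ gives $0.48+0.118+0.161-0.029+0.003=0.733$ GeV/c. Table III gives the full comparison.

**Table III.** $\bar p$ in GeV/c at 5 TeV. "Mean-value" is Eq. (1) with $\xi=0.73$ and the Glauber $\langle M\rangle_N$ of Table II. "p-Pb data" is the published representation, Eqs. (1) and (2). The last column compares Eq. (11) with it.

| $N$ | p-p input | Mean-value | **Eq. (11)** | p-Pb data | Difference |
|---|---|---|---|---|---|
| 1 | 0.545 | 0.564 | **0.561** | 0.567 | −1.0% |
| 5 | 0.606 | 0.598 | **0.630** | 0.628 | +0.4% |
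| 10 | 0.662 | 0.615 | **0.681** | 0.683 | −0.4% |
| 15 | 0.706 | 0.627 | **0.710** | 0.719 | −1.2% |
| 20 | 0.741 | 0.638 | **0.733** | 0.741 | −1.1% |
| 30 | 0.794 | 0.657 | **0.769** | 0.768 | +0.1% |
| 40 | 0.834 | 0.674 | **0.799** | 0.787 | +1.6% |
| 60 | 0.890 | 0.703 | **0.847** | 0.814 | +4.1% |

With Glauber geometry the mean-value TCM is low by as much as 0.11 GeV/c. With the same geometry Eq. (11) is within 0.012 GeV/c through $N=40$, inside the experimental uncertainty.

The calculated trend crosses the p-p input between $N=15$ and 20, that is, for $n_{ch}/\Delta\eta$ between 25 and 33. Reference [1] located the transition near 30. At the crossing there are 11 to 13 participants on average, and the probability of a single N-N collision is about 1% or less.

### C. Uncertainties and limitations

No input was fitted to p-Pb $\bar p$ data, but the data were known when the inputs were chosen. The comparison is not blind.

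The input uncertainty is about 0.03 GeV/c, which is larger than the residuals:

- A shift $\delta$ in $p_s$ changes the result by $(1-F_0)\delta$.
- A uniform shift $\delta$ in the p-p trend changes it by $F_0\delta$.
- Changing $k$ by 0.2 changes $f_1$ by about 8% at $M=15$.
- Taking $x=0.1$ lowers the inclusive 5 TeV mean by 0.016 GeV/c.

Agreement at the 1% level is thus partly fortuitous. Removal of the 0.11 GeV/c deficit is well outside these uncertainties.

Three limitations remain. First, the model rises too quickly in the top 1% of events. Second, a single NBD is only a rough description of p-p multiplicities. Third, at small $N$ the model lies up to 0.025 GeV/c above the p-p input. The published TCM curves contain the same offset through their different values of $\xi$, but Ref. [8] reports that the two trends coincide at low multiplicity in its wider acceptance. Applying Eq. (13) to the point-by-point data of Ref. [8] would test all three. We have not done that.

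## VIII. Discussion

### A. Participant numbers inferred from $\langle p_t\rangle$

The mean-value TCM evaluates the p-p trend at the multiplicity per participant pair, $N/L$. By Eq. (10) the trend is actually sampled at mean multiplicity

$$
1+(N-1)\,\frac{k+1}{kL+1}.
$$

For $N\gg L\gg1/k$ this is larger than $N/L$ by the factor $1+1/k\approx2$. Active collisions contribute more hadrons, and those hadrons are harder.

An inversion that omits this factor underestimates $N_{part}$ by about the same factor. That is a large part of the gap between $N_{part}=6.9$ from Eq. (2) and 19.1 from Table II at $N=60$. Table III shows that the $\bar p$ data do not require small participant numbers or exclusivity.

Equation (7) also bounds the geometry from below. For nonempty events the mean multiplicities are $25.51\pm0.25$ in p-Pb and $8.21\pm0.10$ in p-p collisions [8]. Provided empty events are no more frequent in p-Pb than in p-p collisions, as (b) implies,

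$$
\bar K\ \ge\ \frac{25.51}{8.21}\,\frac{0.7119-p_s}{0.6122-p_s}\ \ge\ 3.6
\tag{19}
$$

for any $0\le p_s<0.6122$ GeV/c. The bound is 5.4 for $p_s=0.48$ GeV/c.

The geometry inferred from Eq. (2) has $N_{bin}\le3.2$ in all seven event classes [6], so no average over those classes satisfies Eq. (19). That geometry can be retained only if the average N-N collision in Pb is substantially more productive than an inelastic p-p collision.

### B. Comparing earlier superposition models with the TCM

If $P_t$ and $n_{ch}$ are both sums over the same identical sources, inclusive $\bar p$ is the same in every system, as noted in Ref. [9]. This is the case $x=1$ of Eq. (7). The 0.10 GeV/c difference in Table I excludes it for every geometry. It also excludes the conjecture of Ref. [1] if that is read as competition among independent p-p-like collisions.

References [2,9] retained fluctuations but had no separate binary-scaling excess. References [1,3,4] had the excess but dropped the fluctuations. Equation (11) contains both.

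Several ingredients are established. The two-component picture is from Refs. [1,10], and jets were proposed as the origin of the p-p trend by Wang and Hwa [15]. Correlation of hard yield with soft activity inside each N-N collision underlies the centrality-bias corrections of PHENIX [16] and of Perepelitsa and Steinberg [17], which are the closest precedents for Sec. IV A. Removing source-number fluctuations through derivatives of generating functions is the idea behind strongly intensive cumulants [18]. The identities in Eq. (8) are standard.

To our knowledge Eqs. (11), (13) and (14), the results of Sec. IV D, and the resulting derivation of the p-Pb trend are new.

### C. What do the p-Pb $\langle p_t\rangle$ data establish?

For 99% of p-Pb events, $\bar p$ is consistent with production that adds over N-N collisions and is the same as in p-p collisions. That observable alone requires neither a new collective effect nor a new geometry.

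The same analysis limits what can be claimed for jets. Since $h$ drops out of Eq. (6), any mechanism obeying (c) gives the same p-Pb trend. Minimum-bias jets are a natural candidate, but the agreement does not single them out. Nor does it bear on azimuthal correlations or on the mass dependence of spectra.

Equation (13) provides a further test for any nuclear target, including p-O collisions. It also holds away from midrapidity if $\sigma$ is taken as the projectile's share of the p-p multiplicity. It can therefore be applied to the recent forward p-p and p-Pb measurements [19].

## IX. Summary

We have solved an event-wise TCM for $\langle p_t\rangle$ exactly at fixed observed multiplicity. The A-B trend follows from the p-p trend by Eq. (11) for any geometry and any hard-production law within the model. For p-A collisions Eq. (13) replaces the geometry by the multiplicity distribution.

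The p-Pb transition, previously conjectured and then fitted, follows from the solution. With participant scaling of multiplicity it cannot be caused by the second N-N collision, and it occurs at about twelve participants.

With standard Glauber geometry the model reproduces the inclusive p-Pb means at two energies. It matches the published 5 TeV trend to 1.6% through $n_{ch}=40$, with an input uncertainty of about 4%. It overshoots at the highest multiplicities and does not describe Pb-Pb collisions.
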